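\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\newtheorem{qn}[thm]{Question}

\newcommand\I{{\mathcal{I}}}
\renewcommand\S{{\mathcal{S}}}
\renewcommand\L{{\mathcal{L}}}
\newcommand\Z{{\mathbb{Z}}}
\DeclareMathOperator{\er}{er}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\shift}{shift}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\lexeq}{\le_{\mathrm{lex}}}

\title[Shellings of complexes of pattern-avoiding injective words]{Short proofs of shellability and homology bases for complexes of pattern-avoiding injective words}
\author{Claude}
\date{Autonomous unpublished manuscript}

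\begin{document}

\begin{abstract}
The injective words over $\{1,\dots,n\}$ that avoid a permutation pattern $\sigma$ are the faces of a cell complex. Elizalde, Hanlon and Hersh recently showed that this complex is shellable when the first or last letter of $\sigma$ is its largest or smallest, and they found a basis for its homology.

We give a short proof of their theorem, recovering the same shelling and the same basis. The shelling follows from one commutation relation between deleting a letter and moving a letter. Each basis element turns out to be a signed sum of subwords of a single word, from which its properties can be read off. Changing the rule for moving a letter, we also obtain shellability for every pattern with no consecutive ascent. This includes the pattern $3142$, which was the last open case of length $4$ up to symmetry.
\end{abstract}

\maketitle

\section{Introduction}

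A word over $[n]=\{1,\dots,n\}$ is \emph{injective} if its letters are distinct. Ordered by the subword relation, where subwords need not be consecutive, these words form the face poset of a cell complex $\I_n$, the \emph{complex of injective words}. Its facets are the permutations of $[n]$. The words avoiding a pattern $\sigma$ form a subcomplex $\I_n^\sigma$. For instance, $\I_3^{321}$ is obtained from $\I_3$ by removing one of its six triangles.

The complex $\I_n$ appears in work on group cohomology \cite{RW}, homological and representation stability \cite{Ke,MW}, and card shuffling \cite{HH}. Farmer \cite{Fa} showed that its reduced homology vanishes below the top degree, and short proofs of this were later found by Kerz \cite{Ke} and Gan \cite{Gan}, among others. Bj\"orner and Wachs \cite{BW} proved that the lexicographic order is a shelling. Reiner and Webb \cite{RW} described the top homology as a representation of the symmetric group, and Miller and Wilson \cite{MW} gave a basis for it. Various subcomplexes were studied in \cite{JW,CLM}.

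The complexes $\I_n^\sigma$ are due to Elizalde, Hanlon and Hersh \cite{EHH}. They call $\sigma$ an \emph{extremal-endpoint pattern} if its first or last letter is its largest or smallest. Their main theorem is the following; the remaining notation is explained in Section~\ref{sec:background}.

\begin{thm}[{\cite[Theorems 7.2, 11.27, 11.28 and Corollaries 7.4, 7.7]{EHH}}]\label{thm:main}
Let $\sigma$ be a pattern whose first letter is its largest.
\begin{enumerate}
\item The complex $\I_n^\sigma$ is pure of dimension $n-1$, and the lexicographic order is a shelling. Its $h$-numbers are
\[ h_i(\I_n^\sigma)=|\{\pi\in\S_n(\sigma):\er(\pi)=n-i\}|, \]
and its set of homology facets is $\L_n(\sigma)$. Thus $\I_n^\sigma$ is homotopy equivalent to a wedge of $|\L_n(\sigma)|$ spheres of dimension $n-1$.
\item The cycles $z_\pi$ of Definition~\ref{def:z}, for $\pi\in\L_n(\sigma)$, form a basis of $\widetilde H_{n-1}(\I_n^\sigma;\Z)$.
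\end{enumerate}
Consequently, for every extremal-endpoint pattern the complex is pure of dimension $n-1$ and shellable, with an explicit homology basis indexed by the homology facets.
\end{thm}

The only earlier proof that we know of is the one in \cite{EHH}. For part (1), it establishes purity, determines which codimension one faces of a facet of $\I_n$ lie in earlier facets, checks that the answer is the same in $\I_n^\sigma$, and then handles faces of higher codimension by tracking the positions of letters. For part (2), it defines $z_\pi$ by a process that shifts letters one at a time. The boundary of $z_\pi$ is then computed through an inductive comparison of different runs of this process, followed by a calculation of signs.

Our proof of part (1) uses the map $\theta_j$ that places the letter $j$ in front of the leftmost larger letter. This move is already used in \cite[Proposition 6.1 and Lemma 7.1]{EHH}. What we add is that $\theta_j$ commutes with the deletion of any smaller letter. Because of this, a suitable product of the $\theta_j$ sends all the facets containing a given face to the first of them, and the shelling follows in a few lines.

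For part (2), we write down one word in which some letters occur twice. The terms of $z_\pi$ are obtained by choosing one copy of each letter, and the boundary vanishes because the choice no longer matters once that letter is deleted. As in \cite{EHH}, we split the boundary according to the deleted letter and finish by triangularity. We use none of the results of \cite{EHH}.

The commutation relation also yields a second basis, given by the formula $(1-\theta_n)\cdots(1-\theta_1)\pi$, and it holds just as well if $j$ is placed in front of the \emph{smallest} larger letter. With this change we prove that $\I_n^\sigma$ is shellable whenever $\sigma$ has no consecutive ascent or no consecutive descent. For such patterns, purity was shown in \cite[Proposition 6.5]{EHH}. In particular $\I_n^{3142}$ is shellable, which answers \cite[Question 12.2]{EHH}. The same argument applies to $3412$-avoiding words and to separable words, which are treated by two further methods in \cite[Sections 9 and 10]{EHH}. In these two cases our shelling order differs from the lexicographic order used there.

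Section~\ref{sec:background} collects definitions. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:shelling} and~\ref{sec:homology}. Section~\ref{sec:ascent} gives the extension to other patterns, and Section~\ref{sec:open} lists two questions that remain.

\section{Background}\label{sec:background}

\subsection{Permutations and patterns}
Throughout, $n\ge1$, and $\S_n$ is the set of permutations of $[n]$ in one-line notation, with lexicographic order $\lex$. A \emph{pattern} is a permutation $\sigma\in\S_k$ with $k\ge2$. An \emph{occurrence} of $\sigma$ in an injective word is a subword whose letters are in the same relative order as those of $\sigma$. A word with no occurrence \emph{avoids} $\sigma$, and $\S_n(\sigma)$ is the set of permutations in $\S_n$ that avoid $\sigma$. For a collection $\Sigma$ of patterns, $\S_n(\Sigma)$ and $\I_n^\Sigma$ are defined by requiring every member of $\Sigma$ to be avoided.

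A letter of a permutation is a \emph{record} if no larger letter precedes it. Following \cite{EHH}, a record is \emph{ephemeral} if it is the last letter or is immediately followed by a larger letter. We write $\er(\pi)$ for the number of ephemeral records of $\pi$, and $\L_n(\sigma)=\{\pi\in\S_n(\sigma):\er(\pi)=0\}$.

For $j\in[n]$, let $\partial_jw$ be the word $w$ with the letter $j$ deleted. If $j$ does not occur in $w$, then $\partial_jw=w$. Maps on words are composed from right to left, and are extended linearly to formal sums of words.

\subsection{Shellings and $h$-numbers}
Let $\Delta$ be a subcomplex of $\I_n$ that is pure of dimension $n-1$, meaning that all its maximal faces are permutations of $[n]$. The empty word counts as a face. A total order on the facets is a \emph{shelling} if each facet $\pi$ has a subword $R(\pi)$, its \emph{restriction face}, such that a subword of $\pi$ lies in no earlier facet exactly when it contains $R(\pi)$. The \emph{homology facets} are those with $R(\pi)=\pi$. Equivalently, they are the facets for which every $\partial_j\pi$ lies in an earlier facet. We use the standard fact that a shellable $\Delta$ is homotopy equivalent to a wedge of $(n-1)$-spheres, one for each homology facet (see \cite{Bj} for shellings of cell complexes).

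The \emph{$h$-numbers} are defined by $\sum_i h_it^{n-i}=\sum_{w\in\Delta}(t-1)^{n-|w|}$, where $|w|$ is the length of $w$. In a shelling, the faces between $R(\pi)$ and $\pi$ contribute $t^{n-|R(\pi)|}$ to this sum. Hence $h_i$ counts the facets with $|R(\pi)|=i$.

\subsection{Top-dimensional cycles}
The closure of a face $w$ is a simplex whose vertices are the letters of $w$. We orient it by listing these letters in \emph{increasing} order, regardless of their order in $w$. The boundary of a facet $\pi$ is then $\sum_j(-1)^{j-1}\partial_j\pi$. Different values of $j$ give words on different sets of letters, so an integer combination $z$ of facets is a cycle if and only if
\begin{equation}\label{eq:cycle}
\partial_jz=0\quad\text{for all } j\in[n].
\end{equation}
There are no cells of higher dimension, so the group of these cycles is $\widetilde H_{n-1}(\Delta;\Z)$.

\section{Shellability for extremal-endpoint patterns}\label{sec:shelling}

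In this section and the next, $\sigma$ is a pattern whose first letter is its largest, unless we say otherwise.

\begin{defn}
For an injective word $w$ and $j\in[n]$, let $\theta_jw$ be obtained from $\partial_jw$ by inserting $j$ immediately before the leftmost letter larger than $j$, or at the end if there is no such letter.
\end{defn}

For example, $\theta_4(31524)=\theta_4(3152)=31452$ and $\theta_5(31524)=31245$.

\begin{lem}\label{lem:theta}
Let $j\in[n]$.
\begin{enumerate}[(a)]
\item We have $\partial_j\theta_j=\partial_j$ and $\theta_j\partial_j=\theta_j$, and $\theta_i\partial_j=\partial_j\theta_i$ for all $i>j$.
\item If $w$ avoids $\sigma$, then so does $\theta_jw$.
\item For $\pi\in\S_n$ we have $\theta_j\pi\lexeq\pi$, with equality if and only if $j$ is an ephemeral record of $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first two identities are clear. The third holds because the letter in front of which $i$ is placed depends only on the letters larger than $i$.

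(b) An occurrence of $\sigma$ in $\theta_jw$ must use $j$. No larger letter precedes $j$, so $j$ is the first and largest letter of the occurrence. In particular $j$ is not at the end of $\theta_jw$, so it is immediately followed by a larger letter. Replacing $j$ by that letter gives an occurrence in $w$.

(c) The condition for equality restates the definition of an ephemeral record. If $j$ moves left, it takes the position of a larger letter. If $j$ moves right, a smaller letter takes its position. In both cases the first position that changes receives a smaller letter.
\end{proof}

\begin{thm}\label{thm:shelling}
The complex $\I_n^\sigma$ is pure of dimension $n-1$, and $\lex$ is a shelling in which $R(\pi)$ is obtained from $\pi$ by deleting its ephemeral records.
\end{thm}

\begin{proof}
A face $w$ that omits a letter $j$ lies in the larger face $\theta_jw$. This proves purity.

Let $w$ be a subword of a facet $\pi$, and let $J=\{j_1<\dots<j_r\}$ be the set of letters that $w$ omits. By Lemma~\ref{lem:theta}(c), we must show that $w$ lies in no earlier facet if and only if $\theta_j\pi=\pi$ for all $j\in J$.

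If $\theta_j\pi\ne\pi$ for some $j\in J$, then $\theta_j\pi$ is an earlier facet containing $w$.

Conversely, suppose that $\theta_j\pi=\pi$ for all $j\in J$, and put $\theta_J=\theta_{j_1}\cdots\theta_{j_r}$. For $j\in J$ we have $\theta_J\partial_j=\theta_J$, since by Lemma~\ref{lem:theta}(a) we can move $\partial_j$ to the left until $\theta_j$ absorbs it. Hence $\theta_J\rho=\theta_Jw$ for every facet $\rho$ containing $w$, and every such $\rho$ satisfies
\[ \pi=\theta_J\pi=\theta_Jw=\theta_J\rho\lexeq\rho. \qedhere \]
\end{proof}

Since $|R(\pi)|=n-\er(\pi)$, this proves all of Theorem~\ref{thm:main}(1).

\section{Homology bases}\label{sec:homology}

We first reduce the problem to finding cycles with the right leading terms. The argument is the usual one by triangularity, carried out over $\Z$.

\begin{lem}\label{lem:triangular}
Fix a shelling of a subcomplex $\Delta\subseteq\I_n$ that is pure of dimension $n-1$. Suppose that for each homology facet $\pi$ we have a cycle $c_\pi$ equal to $\pi$ plus an integer combination of earlier facets. Then the $c_\pi$ form a basis of $\widetilde H_{n-1}(\Delta;\Z)$.
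\end{lem}

\begin{proof}
The $c_\pi$ are independent because their last facets are distinct. Let $\rho$ be the last facet appearing in a nonzero cycle $z$. By \eqref{eq:cycle}, each $\partial_j\rho$ lies in another facet of $z$, so $\rho$ is a homology facet. Subtracting a multiple of $c_\rho$ from $z$ leaves only facets earlier than $\rho$. By induction, the $c_\pi$ span.
\end{proof}

\subsection{Cycles from a word with repeated letters}
A permutation $\pi\in\L_n(\sigma)$ factors as
\[ \pi=m_1s_1B_1\;m_2s_2B_2\;\cdots\;m_rs_rB_r, \]
where $m_1<\dots<m_r$ are the records, $s_t$ is the letter after $m_t$, and the $B_t$ are possibly empty words. Set $m_0=0$, and let $A_t$ be the increasing list of those letters of $B_1\cdots B_r$ whose values lie between $m_{t-1}$ and $m_t$. Using bars to mark additional copies of letters, form the word
\[ W=W_1\cdots W_r,\qquad W_t=\overline{A}_t\;m_t\;s_t\;\overline{m}_t\;B_t. \]
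Each $s_t$ occurs once in $W$. Each letter in $D=[n]\setminus\{s_1,\dots,s_r\}$ occurs once with a bar and once without. All letters of $W_1\cdots W_t$ are at most $m_t$, and therefore
\begin{equation}\label{eq:records}
\text{no letter of $\overline{A}_t$, and neither copy of $m_t$, has a larger letter to its left in $W$.}
\end{equation}

\begin{defn}\label{def:z}
For $X\subseteq D$, let $\pi_X\in\S_n$ be the subword of $W$ that uses the barred copies of the letters in $X$ and the unbarred copies of all other letters. Thus $\pi_\emptyset=\pi$. Define
\[ z_\pi=\sum_{X\subseteq D}(-1)^{|X|}\,\pi_X. \]
\end{defn}

\begin{ex}
For $\pi=31524\in\L_5(321)$ we have $W=3\,1\,\bar3\,\bar4\,5\,2\,\bar5\,4$, and
\[ z_\pi=31524-13524-31452-31254+13452+13254+31425-13425. \]
\end{ex}

\begin{thm}\label{thm:basis}
The $z_\pi$, for $\pi\in\L_n(\sigma)$, form a basis of $\widetilde H_{n-1}(\I_n^\sigma;\Z)$.
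\end{thm}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:triangular}.

\emph{Each $\pi_X$ avoids $\sigma$.} Suppose that $xy\cdots$ is an occurrence in $\pi_X$. Its letters after $x$ are smaller than $x$, so by \eqref{eq:records} they are unbarred and form a subword of $\pi$. If $y$ lies in $W_t$, then $y<x\le m_t$, and $m_t$ precedes $y$ in $\pi$. Replacing $x$ by $m_t$ gives an occurrence in $\pi$, a contradiction.

\emph{If $X\neq\emptyset$, then $\pi_X\lex\pi$.} Consider the leftmost entry of $W$ that is a copy of a letter in $X$. A letter of $B_1\cdots B_r$ has its barred copy first, so this entry lies in some $\overline{A}_t$ or is some unbarred $m_t$. The subwords $\pi$ and $\pi_X$ agree before it. Then $\pi$ continues with $m_t$, while $\pi_X$ continues with a letter of $A_t$ or with $s_t$, which is smaller.

\emph{The chain $z_\pi$ is a cycle.} If $j\in D$, adding $j$ to $X$ or removing it reverses the sign $(-1)^{|X|}$ and does not change $\partial_j\pi_X$. If $j=s_t$, adding or removing $m_t$ has the same effect. In both cases $\partial_jz_\pi=0$.
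\end{proof}

\begin{rk}
Up to sign, these are the cycles of \cite[Definition 11.12]{EHH}. A term there is specified by a set $T$ of letters of $B_1\cdots B_r$ and a set $M$ of records. The operation $\shift(T)$ moves the letters of $T$ in turn to the left, each just far enough to become a record. By \eqref{eq:records}, each move exchanges the unbarred copy of a letter for the barred one. Each $m_t\in M$ is then swapped with $s_t$, so the term is $\pi_{T\cup M}$. Its coefficient is $(-1)^{|T|}\sgn(\shift(T))$, with facets oriented by the order of their letters in the word. Passing to our orientation multiplies this by $\sgn(\pi_{T\cup M})=(-1)^{|M|}\sgn(\shift(T))\sgn(\pi)$. Hence their cycle is $\sgn(\pi)z_\pi$.
\end{rk}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Parts (1) and (2) are Theorems~\ref{thm:shelling} and~\ref{thm:basis}. Reversing all words, or replacing each letter $j$ by $n+1-j$, is an automorphism of $\I_n$. It carries the complex of a pattern to the complex of its reversal or complement, respectively, together with any shelling, its homology facets, and any homology basis. Every extremal-endpoint pattern arises by these operations from a pattern whose first letter is its largest.
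\end{proof}

\subsection{A product formula}
If any explicit basis will do, Lemma~\ref{lem:theta} provides one directly. The formula imitates the classical projection of a simplicial abelian group onto its normalized chains; see \cite[Section 8.3]{We} for normalization.

\begin{prop}\label{prop:product}
The chains $(1-\theta_n)\cdots(1-\theta_2)(1-\theta_1)\pi$, for $\pi\in\L_n(\sigma)$, form a basis of $\widetilde H_{n-1}(\I_n^\sigma;\Z)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:theta}(a), $\partial_j$ commutes with $1-\theta_i$ for $i>j$, and $\partial_j(1-\theta_j)=0$. So these chains satisfy \eqref{eq:cycle}. Expanding the product gives $\pi$ together with signed terms in which at least one $\theta_j$ has been applied. These terms are facets by Lemma~\ref{lem:theta}(b). They precede $\pi$ by Lemma~\ref{lem:theta}(c), since no $\theta_j$ fixes $\pi$. Now apply Lemma~\ref{lem:triangular}.
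\end{proof}

\section{Patterns with no consecutive ascent}\label{sec:ascent}

A \emph{consecutive ascent} of a pattern is a pair of adjacent letters of the form $i,i+1$, and a \emph{consecutive descent} is a pair of adjacent letters of the form $i+1,i$. Let $\Sigma$ be a collection of patterns, none of which has a consecutive ascent or ends with its largest letter.

Let $\eta_jw$ be obtained from $\partial_jw$ by inserting $j$ immediately before the smallest letter larger than $j$, or at the end if there is no such letter. Inserting a letter beside a neighbor in value is the idea behind the purity result \cite[Proposition 6.5]{EHH}. To obtain a shelling we also need a suitable order on the facets.

Call $j\in[n]$ a \emph{succession} of $\pi\in\S_n$ if $j$ is immediately followed by $j+1$ in the word $\pi_1\cdots\pi_n\,(n+1)$. Let $\prec$ list the permutations by decreasing sum of their successions, with ties broken arbitrarily. For $n=3$, one such order is $123,213,231,312,132,321$, with sums $6,3,2,1,0,0$.

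\begin{lem}\label{lem:eta}
Let $j\in[n]$.
\begin{enumerate}[(a)]
\item We have $\partial_j\eta_j=\partial_j$ and $\eta_j\partial_j=\eta_j$, and $\eta_i\partial_j=\partial_j\eta_i$ for all $i>j$.
\item If $w$ avoids $\Sigma$, then so does $\eta_jw$.
\item For $\pi\in\S_n$ we have $\eta_j\pi\preceq\pi$, with equality if and only if $j$ is a succession of $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds for the same reason as before.

(b) An occurrence of $\sigma\in\Sigma$ in $\eta_jw$ must use $j$. If $j$ is the largest letter of $\eta_jw$, then it is also the last, so $\sigma$ ends with its largest letter, which is excluded. Otherwise $j$ is immediately followed by the smallest letter $b>j$. The occurrence cannot use $b$, since $jb$ would give a consecutive ascent of $\sigma$. Replacing $j$ by $b$ then gives an occurrence in $w$.

(c) Clearly $\eta_j\pi=\pi$ if and only if $j$ is a succession. Otherwise, applying $\eta_j$ creates the succession $j$, and the only succession it can destroy is $j-1$. So the sum of the successions increases.
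\end{proof}

\begin{thm}\label{thm:ascent}
The complex $\I_n^\Sigma$ is pure of dimension $n-1$, and $\prec$ is a shelling in which $R(\pi)$ is obtained from $\pi$ by deleting its successions. Thus $h_i(\I_n^\Sigma)$ counts the permutations in $\S_n(\Sigma)$ with $n-i$ successions. The chains $(1-\eta_n)\cdots(1-\eta_1)\pi$, for $\pi\in\S_n(\Sigma)$ with no successions, form a basis of $\widetilde H_{n-1}(\I_n^\Sigma;\Z)$.
\end{thm}

\begin{proof}
The proofs of Theorem~\ref{thm:shelling} and Proposition~\ref{prop:product} use the pattern, the maps $\theta_j$ and the order $\lex$ only through Lemma~\ref{lem:theta}. They apply word for word with Lemma~\ref{lem:eta} in its place.
\end{proof}

\begin{cor}\label{cor:all}
If a pattern $\sigma$ has no consecutive ascent, or has no consecutive descent, then $\I_n^\sigma$ is shellable. The same conclusion holds for every pattern of length at most $4$, and for the complex $\I_n^{\{2413,3142\}}$ of separable injective words.
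\end{cor}

\begin{proof}
Reversal exchanges consecutive ascents and descents, so we may assume that $\sigma$ has no consecutive ascent. If $\sigma$ ends with its largest letter, apply Theorem~\ref{thm:main}. Otherwise apply Theorem~\ref{thm:ascent}.

The patterns of length at most $4$ that are not extremal-endpoint patterns are $2143$, $2413$, $3142$ and $3412$. The first three have no consecutive ascent, and the last has no consecutive descent. Finally, $\Sigma=\{2413,3142\}$ satisfies the hypothesis of Theorem~\ref{thm:ascent}.
\end{proof}

\section{Open questions}\label{sec:open}

It is not known whether $\I_n^\sigma$ is shellable for every $\sigma$; see \cite[Question 12.1]{EHH}. A pattern of length $5$ with both a consecutive ascent and a consecutive descent arises from a pattern of length $3$ by expanding two of its letters into these pairs. Going through the possibilities shows that Theorem~\ref{thm:main} and Corollary~\ref{cor:all} miss only eight patterns of length $5$, which form two classes under reversal and complementation.

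\begin{qn}
Are $\I_n^{21453}$ and $\I_n^{21534}$ shellable for all $n$?
\end{qn}

Theorem~\ref{thm:ascent} says nothing about the lexicographic order. For $3412$-avoiding words and for separable words, that order is a shelling by \cite[Theorems 9.3 and 10.3]{EHH}, and we have not reproved this. For the pattern $3142$, it is checked in \cite{EHH} for $n\le10$.

\begin{qn}
Is the lexicographic order a shelling of $\I_n^{3142}$ for all $n$?
\end{qn}

\end{document}
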